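\documentclass[prl,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{The minimum interface loss of a planar transmon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interface loss in superconducting qubits is usually lowered by enlarging or reshaping the capacitor. We prove that at fixed capacitance this has a limit that no increase in footprint can pass, and we compute the limit exactly for thin metal on a thick substrate. For a lossy layer of any thickness, the lowest participation over all electrode shapes is that of one isolated disk for a grounded transmon, and of two distant disks for a symmetric floating transmon. For 100\,fF and a 3\,nm layer on silicon, these floors are 97 and 51\,ppm. A weaker bound covers asymmetric layouts and floating neighbors. In the standard thin-film model of interfaces, it follows that the product of $T_1$ and charging energy at a given frequency is limited by materials alone, up to a logarithm.
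\end{abstract}

\maketitle

\section{Introduction}

In their 2014 review, Martinis and Megrant identified two-level states (TLS) in amorphous dielectrics as a leading source of qubit decay \cite{review}. Their design rule for coplanar capacitors was that interface loss falls inversely with device size \cite{wenner}. This loss still matters, since it dominates the dielectric loss of tantalum transmons with lifetimes up to 1.68\,ms \cite{bland}.

The size rule leaves a basic question open. Scaling up a layout raises its capacitance $C$, but $C$ is fixed by the anharmonicity needed for fast gates. The designer is only free to change the shape and spacing of the electrodes. How low can the loss be made in this way?

Previous answers have mostly treated particular families of shapes. Conformal mapping gives formulas for ribbons and coplanar lines \cite{murray,taper}. Numerical optimization has found a best aspect ratio for rectangular pads \cite{sesq}, and a 16\% gain from spline-shaped pads \cite{eun}. The closest work is by Yaker and Dirnegger \cite{yaker}, who relate participation to the change in $C$ when the metal edges are displaced, and estimate a floor for a given footprint. As they point out, this bounds their estimate and not the participation itself, and an isolated disk falls below it. Their floor also goes to zero as the footprint grows.

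Here we solve the optimization over all shapes. The result is a bound on the participation itself. It holds for every footprint and layer thickness, and for the usual qubit layouts it cannot be improved. This is a theoretical result, exact within the electrostatic model stated below, and no measurements or simulations are reported.

We first state the bound. We then prove it for one isolated pad, add the second pad and the surrounding metal, and discuss what it implies for real films and gate errors.

\section{Capacitor loss}

We use the model of Ref.\,\cite{murray}. Metal of zero thickness lies in the plane $z=0$, between vacuum and a substrate of dielectric constant $\epsilon_s$ that fills $z>0$. The lossy layer is the part $0<z<t$ of the substrate, so it includes both the metal-substrate and substrate-air interfaces.

The potential $u$ is then even in $z$, harmonic away from the metal, and zero at infinity. We divide all charges by $\epsilon=\epsilon_0(1+\epsilon_s)/2$, so that the surface charge density is $\sigma=-2\,\partial_z u$ at $z=0^+$. The participation ratio of the layer is
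\begin{align}
p&=\frac{\epsilon_s}{1+\epsilon_s}\,\frac{W(t)}{W(\infty)}\ , \\
W(t)&=\int_{0<z<t}|\nabla u|^2\,d^3x\ .
\end{align}

A grounded transmon, such as the Xmon, has $n=1$ pad at voltage $V_1=V$ with charge $q=CV/\epsilon$. A floating transmon has $n=2$ pads with charges $\pm q$ and voltages $V_1>0>V_2$, where $V_1-V_2=V$. In both cases $W(\infty)=qV/2$. A pad, including its junction lead, may be any bounded region with a piecewise smooth outline. It may have fingers, holes or several pieces. All other metal is either grounded, or floating and uncharged.

We define a length and a function by
\begin{align}
a&=\frac{nC}{8\epsilon}\ , \label{eq:a}\\
f(\tau)&=\frac{2}{\pi}\int_0^1\arctan\frac{\tau}{\eta}\,d\eta \nonumber\\
&=\frac{2}{\pi}\Big[\arctan\tau+\frac{\tau}{2}\ln\Big(1+\frac{1}{\tau^2}\Big)\Big]\ .
\end{align}
For a thin layer, $f(\tau)\simeq(2\tau/\pi)[\ln(1/\tau)+1]$.

\textbf{Main result.} Consider any of the following layouts:
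\begin{itemize}
\item[(i)] a grounded transmon with all other metal grounded;
\item[(ii)] a floating transmon with no other metal;
\item[(iii)] a mirror-symmetric floating transmon, with one pad on each side of the mirror line and all other metal grounded.
\end{itemize}
Then for every $t>0$,
\begin{equation}
p\ \ge\ \frac{\epsilon_s}{1+\epsilon_s}\,f(t/a)\ . \label{eq:main}
\end{equation}
In each class the right side is the exact infimum at the given $C$. It is approached by $n$ disks of radius $a$, far from each other and from ground.

\textbf{All other layouts.} Let $c_+\ge0$ and $c_-\le0$ be the highest and lowest potentials found at infinity or on metal other than the pads. By the maximum principle the extreme potentials are on the pads, so $U_1=V_1-c_+$ is positive, as is $U_2=c_--V_2$ when $n=2$. Let $\kappa=\sum_iU_i/V$, which equals 1 when all other metal is grounded. Then every layout obeys
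\begin{equation}
p\ \ge\ \frac{\epsilon_s}{1+\epsilon_s}\,\frac{\kappa^2}{2}\,f(2t/a)\ . \label{eq:general}
\end{equation}

Table\,\ref{tab:floor} lists values of Eq.\,(\ref{eq:main}). For these parameters and $\kappa=1$, Eq.\,(\ref{eq:general}) is lower by less than 6\%, so breaking the mirror symmetry can gain at most that much. A loss tangent that decreases with depth is a positive sum of uniform layers, so disks are also optimal in classes (i)--(iii) for every such profile.

\begin{table}[t]
\caption{\label{tab:floor} Optimal disk radius $a$ and minimum participation $p$ from Eq.\,(\ref{eq:main}), for $\epsilon_s=11.7$ and $t=3$\,nm.}
\begin{tabular}{cc|cc|cc}
\hline\hline
 & & \multicolumn{2}{c|}{grounded} & \multicolumn{2}{c}{floating}\\
$C$ & $E_C/h$ & $a$ & $p$ & $a$ & $p$\\
(fF) & (MHz) & ($\mu$m) & (ppm) & ($\mu$m) & (ppm)\\ \hline
60 & 323 & 133 & 154 & 267 & 82\\
80 & 242 & 178 & 119 & 356 & 63\\
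100 & 194 & 222 & 97 & 445 & 51\\
\hline\hline
\end{tabular}
\end{table}

Two results in potential theory point in the same direction. Agostiniani and Mazzieri showed that a smooth isolated solid conductor in vacuum has $\oint E^2dA\ge4\pi V^2$, whatever its size \cite{am}. This misses the logarithm from the edges of a film. The Brunn--Minkowski inequality for capacity, due to Borell for convex sets \cite{borell} and to Akman in general \cite{akman}, implies that no isolated pad gains capacitance more slowly than a disk when its edges are moved outward. Together with Ref.\,\cite{yaker}, this bounds the coefficient of $t\ln(1/t)$ as $t\to0$ for a fixed pad. However, it does not control the length inside the logarithm, which fine features can make arbitrarily small, so it gives no floor at any actual $t$. Our proof uses neither result.

\section{Loss of an isolated pad}

Let $v$ be the potential of one pad held at unit voltage with no other metal present. Its charge density $\sigma_v$ is positive. We write its total charge as $8b$, so that $b$ is the radius of the disk with the same capacitance. For $z>0$, Coulomb's law and the maximum principle give $0<v<1$ and $E_z>0$, where $\bm E=-\nabla v$. Writing $W_v$ for the layer integral of $v$, we show in this section that
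\begin{align}
1-v&\ge\frac{2}{\pi}\arctan\frac{z}{b}\ , \label{eq:drop}\\
W_v(t)&\ge w(b)\equiv\frac{8}{\pi}\int_0^b\arctan\frac{t}{y}\,dy\ . \label{eq:pad}
\end{align}
Note that $w(b)=4b\,f(t/b)$. The idea is to follow each field line, and show that it has dropped at least as much voltage by depth $t$ as the matching field line of the disk.

\textbf{(1) Disk coordinates.} For any pad, define
\begin{equation}
\xi=\cot\frac{\pi v}{2}\ ,\qquad \eta=\frac{z}{b\,\xi}\ .
\end{equation}
For a disk these are the oblate spheroidal coordinates, and $\eta$ is constant on each field line. In general $\bm E$ is a positive multiple of $\nabla\xi$, and
\begin{equation}
\nabla\xi\cdot\nabla\eta=-\frac{F}{b\,\xi^2}\ ,\qquad
F=z|\nabla\xi|^2-\xi\,\partial_z\xi\ . \label{eq:F}
\end{equation}
We will prove $F\le0$, which means that $\eta$ never decreases along a field line.

Applying the maximum principle to such a combination of a potential and its gradient is the $P$-function method \cite{payne}. Deng recently used an inequality of similar form to prove the P\'olya--Szeg\H{o} capacity conjecture \cite{deng}. For planar sets that inequality concerns the logarithmic potential, and it is obtained from Jensen's inequality. Here we need one for the Coulomb potential.

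\textbf{(2) Boundary values.} Assume for now that the outline is smooth. We check that $F\to0$ on the whole boundary of the half space. Away from the edge, $\xi$ is smooth up to $z=0$. On the metal $\xi=0$, and off the metal $\partial_z\xi=0$, so $F=0$ in both places.

Near the edge, let $d$ be the signed in-plane distance from it, positive off the metal, and let $r=\sqrt{d^2+z^2}$. The standard edge expansion \cite{desilva} is
\begin{equation}
1-v=A\sqrt{r+d}+O(r^{3/2})\ ,
\end{equation}
where $A$ is smooth along the edge and the gradient of the remainder is $O(r^{1/2})$. The function $\xi=\tan[\pi(1-v)/2]$ then has the same form. For $\xi_0=\sqrt{r+d}$ one has $|\nabla\xi_0|^2=1/(2r)$ and $\xi_0\partial_z\xi_0=z/(2r)$. The leading terms of $F$ thus cancel, leaving $F=O(r)$.

At a large distance $R$ from the center of charge, the multipole expansion gives $v=(2b/\pi R)[1+O(R^{-2})]$, so
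\begin{equation}
\xi=\frac{R}{b}+O(R^{-1})\ ,\quad
\nabla\xi=\frac{\hat{\bm R}}{b}+O(R^{-2})\ . \label{eq:far}
\end{equation}
The leading terms cancel again, and $F=O(1/R)$.

\textbf{(3) No interior maximum.} Set $\phi=\ln\xi$, $\bm g=\nabla\phi$, $G=|\bm g|^2$ and $s=\tanh\phi$. Note that $G>0$ because $E_z>0$. Since $dv/d\phi=-1/(\pi\cosh\phi)$, Laplace's equation becomes
\begin{equation}
\nabla^2\phi=sG\ . \label{eq:phi}
\end{equation}
Let $M$ be the Hessian matrix of $\phi$, and define
\begin{align}
N&=M+2\,\bm g\bm g^{T}, & \bm m&=2z\,\bm g-\hat{\bm z}\ ,\nonumber\\
P&=zG-g_z\ , & L&=\nabla^2-2s\,\bm g\cdot\nabla\ .
\end{align}
Then $F=\xi^2P$, and
\begin{gather}
\textrm{tr}\,N=(2+s)G\ ,\qquad |\bm m|^2=1+4zP\ ,\nonumber\\
\bm g\cdot\bm m=zG+P\ . \label{eq:aux}
\end{gather}
The first derivatives are
\begin{align}
\nabla P&=G\hat{\bm z}+M\bm m=(N-G)\bm m-2P\bm g\ , \label{eq:gradP}\\
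\nabla F&=\xi^2(N-G)\,\bm m\ . \label{eq:gradF}
\end{align}

Differentiating Eq.\,(\ref{eq:phi}) gives $Lg_i=(1-s^2)Gg_i$. Hence $LG=2|M|^2+2(1-s^2)G^2$, where $|M|^2$ is the sum of the squared entries, and
\begin{align}
LP={}&2z|M|^2+4\,\hat{\bm z}\cdot M\bm g-2sGg_z\nonumber\\
&+(1-s^2)G\,(2zG-g_z)\ .
\end{align}
We substitute $|M|^2=|N|^2-4\,\bm g\cdot N\bm g+4G^2$, $M\bm g=N\bm g-2G\bm g$ and $g_z=zG-P$ to find
\begin{align}
LP={}&2z|N|^2-4\,\bm m\cdot N\bm g+(1-2s-s^2)\,zG^2\nonumber\\
&+(9+2s-s^2)\,GP\ .
\end{align}
Because $L\xi^2=(4-2s)G\xi^2$, the product rule reads
\begin{equation}
LF/\xi^2=LP+4\,\bm g\cdot\nabla P+(4-2s)GP\ .
\end{equation}
Equations (\ref{eq:aux}) and (\ref{eq:gradP}) give $\bm g\cdot\nabla P=\bm m\cdot N\bm g-zG^2-3GP$. Collecting terms,
\begin{align}
LF={}&z\xi^2\big[\,2|N|^2-2G^2-(1+s)^2G^2\,\big]\nonumber\\
&+(1-s^2)\,GF\ . \label{eq:LF}
\end{align}

Now take a point with $z>0$, $F\ge0$ and $\nabla F=0$. There $|\bm m|\ge1$, so Eq.\,(\ref{eq:gradF}) makes $\bm m$ an eigenvector of $N$ with eigenvalue $G$. The other two eigenvalues satisfy $\lambda_1+\lambda_2=(1+s)G$, and Eq.\,(\ref{eq:LF}) reduces to
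\begin{equation}
\nabla^2F=z\xi^2(\lambda_1-\lambda_2)^2+(1-s^2)\,GF\ . \label{eq:crit}
\end{equation}
If $F$ were positive anywhere, by step 2 it would have a positive interior maximum. At that point the left side of Eq.\,(\ref{eq:crit}) is at most zero and the right side is positive, a contradiction. Thus $F\le0$.

A pad with corners is a decreasing limit of smooth pads. Their potentials converge, with their gradients, at every point with $z>0$, so $F\le0$ holds for it as well.

\textbf{(4) Counting flux.} If the pad lies within a radius $R_0$, Coulomb's law gives $|\bm E_\parallel|/E_z\le(|\bm x|+R_0)/z$, where $\bm x$ is the in-plane position. Field lines therefore cannot escape sideways at finite depth. They map any plane $z=t$ one-to-one onto any deeper plane $z=Z$, and since $\nabla\cdot\bm E=0$ this map preserves the flux $E_z\,dA$. The total flux through each plane is $4b$.

As $Z\to\infty$ the field becomes that of a point charge. By Eq.\,(\ref{eq:far}), $\eta$ approaches $z/R$ uniformly on the plane. This is the cosine of the polar angle, over which the flux of a point charge is spread uniformly from 0 to 1.

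Since $\eta$ never decreases along a field line, $\eta\le1$ everywhere. For the same reason, any continuous decreasing function $\chi$ on $[0,1]$ obeys
\begin{align}
\int_{z=t}\chi(\eta)E_z\,dA&\ge\lim_{Z\to\infty}\int_{z=Z}\chi(\eta)E_z\,dA\nonumber\\
&=4b\int_0^1\chi(\eta)\,d\eta\ . \label{eq:flux}
\end{align}
The voltage drop is $1-v=(2/\pi)\arctan[z/(b\eta)]$, so $\eta\le1$ proves Eq.\,(\ref{eq:drop}). Because $(1-v)E_z=0$ on $z=0$, Green's identity gives
\begin{equation}
W_v(t)=\int_{z=t}(1-v)E_z\,dA\ . \label{eq:green}
\end{equation}
Choosing $\chi=(2/\pi)\arctan[t/(b\eta)]$ in Eq.\,(\ref{eq:flux}) proves Eq.\,(\ref{eq:pad}).

\textbf{(5) Equality.} For a disk $\eta$ is constant on field lines, so Eq.\,(\ref{eq:pad}) is an equality. Conversely, suppose equality holds for one $t$. Our $\chi$ is strictly decreasing, so $F=0$ for $z>t$, and by analyticity for all $z>0$. Equation (\ref{eq:crit}) then gives $\lambda_1=\lambda_2=(1+s)G/2$ everywhere.

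Let $Y=\xi^2$, whose Hessian is $2YN$. On the plane $z=0$ far from the pad, $\bm m=-\hat{\bm z}$, so the in-plane derivatives satisfy
\begin{equation}
\partial_i\partial_jY=\frac{|\nabla Y|^2}{2(1+Y)}\,\delta_{ij}\ .
\end{equation}
A function with an isotropic Hessian is a quadratic, and Eq.\,(\ref{eq:far}) fixes it as $Y=|\bm x-\bm x_0|^2/b^2+\textrm{const}$. Substituting back shows the constant is $-1$, which is the disk solution. Both $v$ and $\partial_zv$ thus match those of a disk on an open part of the plane, so they match everywhere. The disk is the only optimal pad.

\section{Ground planes and wiring}

Nearby metal adds capacitance and so allows a smaller pad. We now show that in classes (i)--(iii) this trade never lowers the loss, and then treat the general case.

\textbf{(1) Loss assigned to charges.} A Fourier component $\sigma_k$ of the charge makes a potential $\sigma_k\mathrm{e}^{-kz}/(2k)$. It contributes $|\sigma_k|^2(1-\mathrm{e}^{-2kt})/(4k)$ to $W$, so in real space
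\begin{equation}
W(t)=\frac12\int\big[u(\bm x,0)-u(\bm x,2t)\big]\,\sigma\,dA\ . \label{eq:charge}
\end{equation}
This is a sum of one term for each conductor.

The ground term is not negative. In class (i), $u\ge0$ everywhere, so on the ground both $\sigma$ and the bracket are at most zero. In class (iii), $u$ is odd across the mirror plane and has one sign on each side, so the same argument applies to each half. Class (ii) has no ground term.

\textbf{(2) The pad terms.} Let $v$ and $b$ refer to pad 1 in isolation. All other metal has potential at most zero, so the maximum principle gives $u\le V_1v$. The two sides are equal on the pad, and comparing normal derivatives there gives $\sigma\ge V_1\sigma_v$. The extra charge is $8V_1(b_1-b)$, where $b_1=q/(8V_1)\ge b$.

On the pad, the bracket in Eq.\,(\ref{eq:charge}) is at least $V_1[1-v(\bm x,2t)]$. The charge $V_1\sigma_v$ therefore contributes at least $V_1^2W_v$. We bound this with Eq.\,(\ref{eq:pad}), and the contribution of the extra charge with Eq.\,(\ref{eq:drop}). The pad term is then at least
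\begin{equation}
V_1^2\Big[w(b)+\frac{8}{\pi}(b_1-b)\arctan\frac{2t}{b}\Big]\ \ge\ V_1^2\,w(b_1)\ .
\end{equation}
The last inequality holds because $w$ is concave, with slope $(8/\pi)\arctan(t/b)$ at $b$. Reversing signs gives the same bound for pad 2.

\textbf{(3) Sharing the voltage.} The bound for a pad at voltage $\pm U$ can be written
\begin{equation}
U^2w\Big(\frac{q}{8U}\Big)=\frac1\pi\int_0^qU\arctan\frac{8Ut}{y}\,dy\ . \label{eq:convex}
\end{equation}
This is convex in $U$, since $(x\arctan x)''=2/(1+x^2)^2$. The sum for two pads is thus smallest when they share $V$ equally. Using $q=8aV/n$, we have for either $n$
\begin{equation}
W(t)\ge\frac{V^2}{n}\,w(a)\ ,\qquad W(\infty)=\frac{4aV^2}{n}\ , \label{eq:W}
\end{equation}
which proves Eq.\,(\ref{eq:main}).

To see that the bound is the infimum, place a disk of radius $a$ in a circular opening of a ground plane. Green's identity over all space gives $\int|\nabla(u-Vv)|^2=V(q-8aV)$. This tends to zero as the opening grows, because the capacitance tends to that of the isolated disk. Hence $W(t)\to V^2w(a)$. The field of two disks likewise converges in energy to that of two isolated disks as they separate. A rescaling by a factor tending to 1 keeps $C$ fixed.

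\textbf{(4) Arbitrary surroundings.} In a general layout the other metal can give negative terms in Eq.\,(\ref{eq:charge}), so we use a different argument. Define
\begin{equation}
\psi=\max(u-c_+,0)/U_1\ .
\end{equation}
The maximum principle gives $\psi\le v$, with equality on pad 1. As before, this implies $b_1\ge b$, where now $b_1=q/(8U_1)$. Green's identity and Eq.\,(\ref{eq:green}) give
\begin{equation}
\int_{0<z<t}\nabla\psi\cdot\nabla v=\int_{z=t}(1-\psi)E_z\,dA\ \ge\ W_v\ .
\end{equation}
Expanding $|\nabla(\psi-v)|^2$ then shows
\begin{equation}
\int_{0<z<t}|\nabla\psi|^2\ \ge\ w(b)+\int_{0<z<t}|\nabla(\psi-v)|^2\ . \label{eq:psi}
\end{equation}

Let $\beta=(2/\pi)\arctan(t/b)$, and let $\Omega$ be the part of the substrate where $v>1-\beta$. By Eq.\,(\ref{eq:drop}), $\Omega$ lies inside the lossy layer. The energy integral between two equipotentials is the flux times the voltage drop, so $\int_\Omega|\nabla v|^2=4b\beta$. Since $\Omega$ contains the region $\psi>1-\beta$, we also have $\int_\Omega|\nabla\psi|^2\ge4b_1\beta$. By the triangle inequality, the last term of Eq.\,(\ref{eq:psi}) is at least
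\begin{equation}
4\beta\big(\sqrt{b_1}-\sqrt b\,\big)^2\ \ge\ 4\beta\,(b_1/2-b)\ ,
\end{equation}
where the two sides differ by $2\beta(\sqrt{b_1}-2\sqrt b)^2$. As $4\beta$ is the slope of the concave function $w$ at $b$, the right side of Eq.\,(\ref{eq:psi}) is at least $w(b_1/2)$.

The region $u>c_+$ therefore contributes at least $U_1^2\,w[q/(16U_1)]$ to $W$. For $n=2$, the separate region $u<c_-$ gives the same expression with $U_2$. Using the convexity of Eq.\,(\ref{eq:convex}) with $q$ replaced by $q/2$,
\begin{equation}
W(t)\ge\frac{\kappa^2V^2}{n}\,w\Big(\frac{a}{2\kappa}\Big)\ge\frac{\kappa^2V^2}{n}\,w\Big(\frac a2\Big)\ ,
\end{equation}
which proves Eq.\,(\ref{eq:general}).

Equation (\ref{eq:psi}) does not need the other metal to lie in the plane, because $v$ also solves the two-dielectric problem and the maximum principle still applies. With a package or a flip-chip lid, each pad thus still contributes at least $U_i^2w(b)$ to $W$. For a thin layer, this depends on the pad only through $\ln(b/t)$.

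\section{Real films and gate fidelity}

Real metal has a finite thickness, and the metal-substrate (MS), metal-air (MA) and substrate-air (SA) layers have their own dielectric constants. The standard thin-film model \cite{wenner,taper,yaker} accounts for this by writing
\begin{equation}
p_i=\gamma_it_i\,\frac{\epsilon_0S(r_i)}{CV^2}\ ,
\end{equation}
with $\gamma_\textrm{MS}=\epsilon_s^2/\epsilon_\textrm{MS}$, $\gamma_\textrm{MA}=1/\epsilon_\textrm{MA}$ and $\gamma_\textrm{SA}=\epsilon_\textrm{SA}$. Here $S(r_i)$ is the integral of the squared zero-thickness field over one face of the metal, or over the bare substrate. The integral is stopped at a distance $r_i$ from the edges, which is set by the fabrication process. This model assumes that all features are much larger than $r_i$ and the film thickness. The formulas of this section share that approximation.

The quantity $S$ is a layer integral in another form. At each depth, the normal and tangential fields contribute equally to $\int|\nabla u|^2dA$, as their Fourier components show. Near an edge their squares are proportional to $(r\mp d)/(2r^2)$. Integrating either over $|d|<\ell$ and averaging over $0<z<t\ll\ell$ gives $\ln(2\mathrm{e}\ell/t)$, whereas the cut-off surface integral gives $\ln(\ell/r_i)$. These match for $t=2\mathrm{e}r_i$, as also noted in Ref.\,\cite{yaker}. Thus $S(r_i)\simeq W(2\mathrm{e}r_i)/(4\mathrm{e}r_i)$, and for classes (i)--(iii) Eq.\,(\ref{eq:W}) gives
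\begin{equation}
p_i\ \gtrsim\ \frac{4\epsilon_0\gamma_it_i}{\pi nC}\,\ln\frac{a}{2r_i}\ . \label{eq:film}
\end{equation}
Disks minimize all three participations at once, so the best shape does not depend on which interface is the lossy one.

As an example, Ref.\,\cite{yaker} computes $p_\textrm{MS}=147$\,ppm for a complete floating qubit with $C\simeq58$\,fF, using $\epsilon_s=11.45$, $\epsilon_\textrm{MS}=10$, $t_\textrm{MS}=3$\,nm and $r_\textrm{MS}=16.5$\,nm. For these parameters Eq.\,(\ref{eq:film}) gives 34\,ppm. No redesign within our three classes can gain more than a factor of about 4.3, even with unlimited area.

The decay rate, averaged over TLS configurations, obeys $1/(\omega T_1)\ge\sum_ip_i\tan\delta_i$. Both Eq.\,(\ref{eq:film}) and the charging energy $E_C=e^2/2C$ scale as $1/C$, so
\begin{align}
\frac{T_1E_C}{\hbar}&\ \lesssim\ \frac{n\pi\alpha\lambda}{4\Lambda}\ , \label{eq:T1}\\
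\Lambda&=\sum_i\gamma_it_i\tan\delta_i\,\ln\frac{a}{2r_i}\ ,
\end{align}
where $\alpha$ is the fine-structure constant and $\lambda$ is the free-space wavelength at the qubit frequency. The capacitance now appears only inside the logarithm.

For a given pulse shape, leakage sets a gate time $t_g=\nu\hbar/E_C$ with $\nu$ fixed. The gate error from decay is $t_g/3T_1$ \cite{review}, which by Eq.\,(\ref{eq:T1}) is at least $4\nu\Lambda/(3n\pi\alpha\lambda)$. Raising $C$ lifts the ceiling on $T_1$, but it does not lower this error.

For a sense of scale, take the MS parameters above with $\tan\delta=10^{-3}$, and a 100\,fF floating qubit at 5\,GHz. Then $\Lambda\simeq0.37$\,nm, the quality factor is at most $4.7\times10^7$, and $T_1\lesssim1.5$\,ms. A 20\,ns gate has an error of at least $4\times10^{-6}$. Reference \cite{bland} reports a similar loss tangent and a best time-averaged quality factor of $1.5\times10^7$. This is only a rough comparison, since the edge cutoff depends on the process and those wafers are not much thicker than $a$.

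\section{Grounded versus floating transmons}

Large floating transmons of the 3D type were expected to have less interface loss than Xmons because of their size \cite{review}. At equal capacitance, Eq.\,(\ref{eq:main}) shows that the best possible symmetric floating design beats the best possible grounded design by a factor just under 2, about 1.9 in Table\,\ref{tab:floor}. The reason is that each of its two pads carries half the voltage, while the minimum layer energy of a pad depends on its voltage squared and only logarithmically on its size.

The floor is approached slowly with spacing. As a first-order estimate, two disks with centers a distance $D$ apart raise each other's charge by a fraction $2a/(\pi D)$. Their loss is then above the floor by about $4a/(\pi D)$, or roughly 20\% at $D=6a$.

A working qubit also needs leads to reach its junction, and longer leads add loss \cite{taper}. Our bounds include the leads as part of the pads, but the limiting disks do not have them. A real device will therefore stay above the floor.

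\section{Summary and Outlook}

The rule that interface loss falls with size has a definite end point at fixed capacitance. For thin metal on a thick substrate it is given by Eq.\,(\ref{eq:main}), for any layer thickness, and it is set by circular pads. A proposed layout can now be compared with the best possible one using only its capacitance.

Some questions remain open. We have not shown that Eq.\,(\ref{eq:general}) is sharp, and we expect that Eq.\,(\ref{eq:main}) also holds for asymmetric layouts with $\kappa=1$. We have not found the optimal shape when the footprint or the junction gap is prescribed. The proof also does not cover deep trenches, membranes, or suspended chips that are not thick compared with $a$.

These last exclusions indicate where larger gains should be sought. Once a planar design is near the floor, improving it at the same capacitance requires cleaner interfaces, removing substrate, or taking the pads out of the plane.

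\end{document}
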